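\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Hull}{\mathcal H}
\newcommand{\Res}{\mathcal R}
\newcommand{\En}{\mathcal E}
\newcommand{\Cx}{\mathcal N}
\newcommand{\Av}{\mathsf A}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Sharp scaling laws for models of staircase type]{Sharp energy scaling laws for all affine data in singular perturbation models of staircase type in linearized elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

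\begin{abstract}
We determine the energy scaling of the geometrically linearized staircase models of Machill and R\"uland for every affine datum, every growth exponent $p\in[1,\infty)$ and every sequence of degenerate and non-degenerate compatibility directions, both on Lipschitz domains and in the periodic setting. In particular, their lower bounds are sharp and persist for $p<2$. For consecutive degenerate directions, which had been left open, the lamination convex hull is a union of simplices. We compute the exponent on every face. It is no longer the one suggested by nested laminates, and in the periodic setting it has a Diophantine contribution.
\end{abstract}

\maketitle

\section{Introduction}

The variants of martensite in a shape-memory alloy accommodate boundary conditions by forming fine mixtures \cite{B}. If interfaces are penalized with a small weight $\epsilon$, the rate at which the minimal energy tends to zero measures how complicated these mixtures have to be \cite{KM}. For a family of wells in linearized elasticity, Machill and R\"uland \cite{MR} proved lower bounds which depend on the lamination order of the datum and on the number of degenerate compatibility directions. They conjectured that these bounds are sharp, and they excluded consecutive degenerate directions. Here we prove the conjecture and also solve the excluded case.

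\subsection{The problem}
Let $m\ge1$ and let $f\colon\{1,\dots,m\}\to\{1,2\}$ be \emph{arbitrary}. Put $s_0=0$ and $s_i=f(1)+\dots+f(i)$, and let $d\ge\max\{2,s_m\}$. With $l=s_{i-1}+1$, define
\[
M_i=\begin{cases}\mathbf e_l\otimes\mathbf e_l&\text{if }f(i)=1\text{ (degenerate step)},\\
\mathbf e_l\otimes\mathbf e_l-\mathbf e_{l+1}\otimes\mathbf e_{l+1}&\text{if }f(i)=2\text{ (non-degenerate step)}.\end{cases}
\]
The wells of \cite{MR} are $K=\{A_0,\dots,A_m\}$, where
\[
A_0=J_0=0,\qquad J_i=\tfrac12(M_1+\dots+M_i),\qquad A_i=J_{i-1}+M_i.
\]
For $p\in[1,\infty)$, $e(u)=\frac12(\nabla u+\nabla u^T)$ and $\chi\in BV(\Omega;K)$ we consider the energy
\[
\int_\Omega|e(u)-\chi|^p\,dx+\epsilon|D\chi|(\Omega).
\]
Given $F\in\R^{d\times d}_{\rm sym}$, we write $E^{\rm dir}_\epsilon(F)$ for its infimum over $\chi$ and $u\in Fx+W^{1,p}_0(\Omega;\R^d)$, where $\Omega\subset\R^d$ is any bounded Lipschitz domain. We write $E^{\rm per}_\epsilon(F)$ for the infimum if $\Omega=(0,1)^d$ and $u-Fx\in W^{1,p}_{\rm loc}$ is $\Z^d$-periodic. Both vanish for $F\in K$. Constants in $\lesssim$ and $\sim$ may depend on $f,d,p,\Omega,F$, but not on $\epsilon\in(0,1)$. We abbreviate
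\[
\gamma_s=\frac{2p}{2p+s}.
\]

\subsection{Main results for Dirichlet boundary conditions}

\subsubsection{Data on the staircase}
We first state the result for the data considered in \cite{MR}. If $k_\ell$ is the number of degenerate steps up to $\ell$, then $s_\ell=2(\ell-k_\ell)+k_\ell$.

\begin{theorem}[Scaling on the staircase]\label{thm:stair}
Let $f$ be arbitrary, $p\in[1,\infty)$, and let $F$ lie in the open segment $(J_{\ell-1},A_\ell)$. Then
\[
E^{\rm dir}_\epsilon(F)\sim\epsilon^{2p/(2p+s_\ell)}.
\]
\end{theorem}

The main theorem of \cite{MR} is the lower bound for $p\ge2$, $\Omega=(0,1)^d$ and $f$ without two consecutive values $1$. Beyond first order, a matching upper bound is given there for $f=(1,2)$, one datum, a rotated cube and $p\le3$.

\subsubsection{Arbitrary data}
Let $I_\ell=\{\ell\}\cup\{i<\ell: f(i)=\dots=f(\ell)=1\}$, and define
\[
\Delta_\ell=\Big\{J_{\ell-1}+\sum_{i\in I_\ell}2^{i-\ell}t_iM_i:\ t_i\ge0,\ t_0:=1-\sum_{i\in I_\ell}t_i\ge0\Big\},\qquad \Hull=\bigcup_{\ell=1}^m\Delta_\ell.
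\]
We set $t_i=0$ for the remaining $i\ge1$. If there are no consecutive degenerate steps, then $\Delta_\ell=[J_{\ell-1},A_\ell]$. Every $F\in\Hull\setminus\{A_0\}$ has exactly one such representation with $t_\ell>0$, and we associate with it the numbers
\[
\iota=\min\{i\ge1:t_i>0\},\qquad q=2(\ell-\iota).
\]
Theorem \ref{thm:stair} is the case $q=0$ of the following classification.

\begin{theorem}[Scaling for all Dirichlet data]\label{thm:dir}
Let $f$ be arbitrary and $p\in[1,\infty)$. If $F\notin\Hull$, then $E^{\rm dir}_\epsilon(F)\sim1$. If $F\in\Hull\setminus K$, then
\[
E^{\rm dir}_\epsilon(F)\sim\epsilon^{2p/(2p+s)},\qquad
s=\begin{cases}\max\{s_\ell,q\}&\text{if }t_0>0,\\ q&\text{if }t_0=0,\end{cases}
\]
with one exception: if $d=2$, $f=(1,1)$ and $t_0,t_1,t_2>0$, then $s=1$.
\end{theorem}

Consider for instance $f=(1,1)$ and $p=2$. Then $\Hull$ is the union of $[A_0,A_1]$ and the triangle with vertices $J_1,A_1,A_2$. The energy is of order $\epsilon^{4/5}$ on $(A_0,A_1)$, and of order $\epsilon^{2/3}$ on $(J_1,A_2)$ and $(A_1,A_2)$. Inside the triangle, two nested branching constructions give $\epsilon^{4/7}$. The true order is $\epsilon^{4/5}$ for $d=2$ and $\epsilon^{2/3}$ for $d\ge3$.

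\subsection{Main results for periodic boundary conditions}

\begin{theorem}[Scaling for all periodic data]\label{thm:per}
Let $f$ be arbitrary and $p\in[1,\infty)$. If $F\notin\Hull$, then $E^{\rm per}_\epsilon(F)\sim1$. If $F\in\Hull\setminus K$, then
\[
E^{\rm per}_\epsilon(F)\sim\epsilon^{2p/(2p+s)},\qquad
s=\begin{cases}\max\{s_{\ell-1},q-2\}&\text{if }t_0>0,\\
q-2&\text{if $t_0=0$ and $\ell-\iota$ is even},\\
q-1&\text{if $t_0=0$ and $\ell-\iota$ is odd}.\end{cases}
\]
\end{theorem}

On the staircase $s=s_{\ell-1}$, so the periodic lower bound of \cite{MR} is sharp as well. The parity enters because the outermost laminate has slope $2^{(\ell-\iota)/2}$, which may be irrational.

\subsection{Some remarks on the challenges associated with consecutive degenerate directions}
Two degenerate steps $i<j$ can oscillate together with any normal in a two-dimensional plane, so the linear compatibility conditions do not separate them. We use two nonlinear arguments instead. The first one follows the phase $A_0$ through the scales by means of a truncated null Lagrangian, and gives the exponent $s_\ell$. The second one follows the local variance of the infinitesimal rotations, and gives $q$. Both need only the $L^1$ norm of the elastic strain.

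For the upper bounds, one branching construction combined with Whitney decompositions suffices on the staircase. In general it fails when $t_0>0$ and $q=s_\ell$. In this case we construct exact solutions of a planar differential inclusion. We use them in thin layers, in which a laminate can end at negligible cost.

\subsection{Relation to the literature}
Branching goes back to Kohn and M\"uller \cite{KM}. The improved scaling for a degenerate direction, and the vectorial ansatz behind it, are due to Chan and Conti \cite{CC}; see also \cite{RRTT}. Two variants in general domains are studied in \cite{CMi}. Without gauges, higher order laminates are treated by Fourier methods in \cite{RT23}, and second order laminates are treated in real space in \cite{L} for $p=1$ and in \cite{HMR} for all $p\ge1$. A second order lower bound for the cubic-to-tetragonal transformation is proved in \cite{RT24}. Hulls of three planar strains are analysed in \cite{CMo}.

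The closest work is \cite{MR}. Its heuristics predicts the length scales used in Lemma \ref{lem:lam}, and it also exploits the identity \eqref{eq:korn}. Lemma \ref{lem:needle} is a convex integration scheme in the tradition of \cite{MS}, with control of the interfaces as in \cite{RZZ}. Lemmas \ref{lem:trunc} and \ref{lem:flat} are versions of the truncation for symmetrized gradients \cite{BC} and of the construction of Wells \cite{W,ALM}.

\subsection{Outline of the remainder of the article}
Section \ref{sec:pre} fixes the notation and deals with $F\notin\Hull$. The lower bounds are proved in Section \ref{sec:low} and the upper bounds in Section \ref{sec:up}. The Appendix contains the proofs of Lemmas \ref{lem:trunc} and \ref{lem:flat}.

\section{Preliminaries}\label{sec:pre}

\subsection{The structure of the wells}
For $F\in\conv K$ write $F=\sum_jF_jM_j$. The wells are affinely independent, and the barycentric weight of $A_0$ in $F$ is $1-\sum_j2^{1-j}F_j$. On the affine span of $\Delta_\ell$ this weight equals $2^{1-\ell}t_0$. A point of $\Delta_\ell$, $\ell\ge2$, with $t_\ell=0$ lies in $\Delta_{\ell-1}$ and has there the coordinates
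\begin{equation}\label{eq:down}
t'_{\ell-1}=\tfrac12(1+t_{\ell-1}),\qquad t_i'=\tfrac12t_i\quad(0\le i<\ell-1).
\end{equation}
By induction, $\Hull\subset\conv K$, and $F\in\conv\{A_\iota,\dots,A_\ell\}$ if $t_0=0$.

If $f(i)=1$, put $a_i=\mathbf e_l$. If $f(i)=2$, put $a_i,b_i=(\mathbf e_l\pm\mathbf e_{l+1})/\sqrt2$. In the latter case $M_i=2a_i\odot b_i$, where $a\odot b=\frac12(a\otimes b+b\otimes a)$. These $f(i)$ vectors span the \emph{block} $V_i$. Together with the $\mathbf e_l$, $l>s_m$, all these vectors form an orthonormal basis $\mathcal B$. We write $v_a=v\cdot a$ and $e_{ab}=a\cdot e(v)b$.

\subsection{Reduction to bounded strains on the torus}
Let $\T=\R^d/\Z^d$. In the periodic case we identify $\Omega$ with $\T$. In the Dirichlet case we may assume, by scaling, that $\Omega\subset B_{1/10}(0)\subset\T$, and we extend $\chi$ by $F$. In both cases $v^0=u-Fx$, extended by zero, belongs to $W^{1,1}(\T)$. Let $\delta>0$ be an upper bound for $\|e(u)-\chi\|_{L^1(\Omega)}$.

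\begin{lemma}[Truncation]\label{lem:trunc}
If $\delta$ is small, there is $v\in W^{1,4}(\T;\R^d)$ such that $\Res=F+e(v)-\chi$ satisfies
\[
\|\Res\|_\infty+\|\nabla v\|_4\lesssim1,\qquad \|\Res\|_1+|\{v\ne v^0\}|\lesssim\delta.
\]
\end{lemma}

The mean of $\chi$ over $\Omega$ is $F+O(\delta)$. Hence $\delta\to0$ is only possible if $F\in\conv K$, which we now assume. The volume fractions of the phases are then the barycentric weights of $F$ up to $O(\delta)$. Write $\chi=\sum_i\theta_iM_i$. The form of the wells gives
\begin{equation}\label{eq:wells}
0\le\theta_i\le1,\quad\theta_{i+1}\le2\theta_i\quad\text{in }\T,\qquad\qquad(\theta_i-\tfrac12)\theta_j=0\quad\text{in $\Omega$ for }i<j.
\end{equation}
In particular,
\begin{equation}\label{eq:cov}
\int_\T(\theta_i-F_i)(\theta_j-F_j)=-|\Omega|(F_i-\tfrac12)F_j+O(\delta)\qquad(i<j).
\end{equation}
Let $a\ne c$ be elements of $\mathcal B$ which do not lie in a common block. Integration by parts yields
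\begin{equation}\label{eq:korn}
\int(\partial_cv_a)^2+(\partial_av_c)^2=\int4e_{ac}^2-2e_{aa}e_{cc}.
\end{equation}
Here $e_{ac}=\Res_{ac}$, and $e_{aa}=\Res_{aa}$ unless $a$ spans a degenerate block. Therefore
\begin{equation}\label{eq:cross}
\int(\partial_cv_a)^2+(\partial_av_c)^2=O(\delta)+
\begin{cases}2|\Omega|(F_i-\frac12)F_j&\text{if }\{a,c\}=\{a_i,a_j\},\ i<j,\ f(i)=f(j)=1,\\0&\text{otherwise}.\end{cases}
\end{equation}

\subsection{Data outside of the hull}

\begin{proposition}\label{prop:hull}
If $F\notin\Hull$, then $E_\epsilon^{\rm dir}(F)\sim1$ and $E_\epsilon^{\rm per}(F)\sim1$.
\end{proposition}

\begin{proof}
The upper bounds are trivial. Suppose that there are admissible pairs with $\delta\to0$, and let $i<j$. If $f(i)=f(j)=1$, then $(F_i-\frac12)F_j\ge0$ by \eqref{eq:cross}. Otherwise \eqref{eq:cross} shows that
\[
\int\partial_av_b\,\partial_cv_{c'}=\int\partial_cv_b\,\partial_av_{c'}=O(\delta)\qquad\text{for }a,b\in\mathcal B\cap V_i,\ c,c'\in\mathcal B\cap V_j,
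\]
so $(F_i-\frac12)F_j=0$ by \eqref{eq:cov}.

We may assume $F\ne A_0$. Let $A_\ell$ be the last well with positive weight in $F$. Then $F_j>0$ exactly for $j\le\ell$. For $i<\ell$ we conclude that $F_i\ge\frac12$, with equality if one of the steps $i,\dots,\ell$ is non-degenerate. Finally $t_0\ge0$, since the weight of $A_0$ is nonnegative. Thus $F\in\Delta_\ell$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:low}

Let $F\in\Hull\setminus K$. By Poincar\'e's inequality, $1\lesssim\|\chi-F\|_{L^1(\Omega)}\lesssim|D\chi|(\Omega)+\delta$. This gives the lower bound $c\epsilon$, which is the case $s=0$.

Suppose that a lower bound $c\epsilon^{\gamma_\sigma}$ with $\sigma\ge1$ fails. Then there is a sequence of admissible pairs with $\delta=o(\epsilon^{\gamma_\sigma/p})$ and $P:=|D\chi|(\T)\lesssim\epsilon^{\gamma_\sigma-1}$. Since $\sigma\gamma_\sigma/(2p)=1-\gamma_\sigma$, it satisfies
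\begin{equation}\label{eq:H}
\delta\to0,\qquad P\delta^{\sigma/2}\to0.
\end{equation}
We shall rule out \eqref{eq:H}. The index of the sequence is suppressed, and $g\approx g'$ means $\|g-g'\|_{L^1(\T)}\to0$. We put $N=2\sigma+3$ and choose $\eta\to0$ so slowly that
\[
\eta\ge1/|\log\delta|,\qquad P\le\eta^N\delta^{-\sigma/2}.
\]
We write $D_hg=g(\cdot+h)-g$. By $\Av_i^rg$ we denote the average of $g(\cdot+h)$ over $h\in[0,r]a_i$ if $f(i)=1$, and over $h\in[0,r]a_i+[0,r]b_i$ if $f(i)=2$.

\subsection{Propagation of the phase $A_0$}

\begin{lemma}[Linear coherence]\label{lem:lin}
Let $c\in\mathcal B\setminus V_i$. Assume that $f(i)=2$ or $\|\partial_cv_{a_i}\|_2^2\lesssim\delta$. Then, for $0<r\le R$ and $|h|\le R$,
\[
\|D_{hc}\Av_i^r\theta_i\|_1\lesssim\big(\delta^{f(i)/2}R/r\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $a=a_i$. If $f(i)=1$, then $\Av_i^r\theta_i=F_i+r^{-1}D_{ra}v_a-\Av_i^r\Res_{aa}$. Hence the left-hand side is $\lesssim\min\{1,\delta^{1/2}R/r\}$.

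If $f(i)=2$, let $b=b_i$. We use the identities
\[
\partial_ce_{ab}=\partial_a\Res_{bc}+\partial_b\Res_{ac}-\partial_a\partial_bv_c,\qquad\partial_a^2v_c=2\partial_a\Res_{ac}-\partial_c\Res_{aa},
\]
and the analogue of the second one for $b$. The operator $Tg=\int_0^h(\Av_i^rg)(\cdot+tc)\,dt$ satisfies $\|T\partial_ng\|_1\lesssim(R/r)\|g\|_1$ for $n\in\{a,b,c\}$. Thus $\|(\partial_a^2+\partial_b^2)Tv_c\|_1\lesssim\delta R/r$. On the two-dimensional torus, $\partial_a\partial_b(\partial_a^2+\partial_b^2)^{-1}$ is of weak type $(1,1)$. We apply this on the slices parallel to $V_i$. As $T\partial_c=D_{hc}\Av_i^r$, we obtain
\[
|\{|D_{hc}\Av^r_i\theta_i|>t\}|\lesssim\delta R/(rt)\qquad(t>0).
\]
Since $\theta_i$ is bounded, the choice $t=(\delta R/r)^{1/2}$ proves the claim.
\end{proof}

The next lemma takes the place of Lemma \ref{lem:lin} for two consecutive degenerate steps.

\begin{lemma}[Nonlinear coherence]\label{lem:nonlin}
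Let $i<\ell$, $f(i)=f(i+1)=1$, $a=a_i$ and $c=a_{i+1}$. Put $U=v_a+(F_i-\frac14)x\cdot a$ and $g_h=(U-U(\cdot+ha))_+$. For every $r>0$ there is $h\in[r/2,r]$ with
\[
\int_\T|\partial_cg_h|^2+\int_{\{g_h>0\}}\theta_{i+1}\lesssim\delta.
\]
\end{lemma}

\begin{proof}
Let $V=v_c+F_{i+1}x\cdot c$, $\alpha=\partial_aU$ and $\beta=\partial_cV$. In this proof a superscript $h$ denotes translation by $ha$. By \eqref{eq:wells} and $F_i\ge\frac12$, we have everywhere in $\T$
\[
\alpha\beta\ge\tfrac14\theta_{i+1}-C|\Res|,\qquad\beta\ge-|\Res|,\qquad\partial_cU+\partial_aV=2\Res_{ac}.
\]
The functions $g_h$ and $V-V^h$ are periodic, so their Jacobian in the directions $a,c$ has integral zero. This reads
\[
\int_{\{g_h>0\}}(\alpha-\alpha^h)(\beta-\beta^h)+\partial_cg_h\big(\partial_cg_h-2\Res_{ac}+2\Res_{ac}^h\big)=0.
\]
Consequently,
\begin{equation}\label{eq:gh}
\frac12\int|\partial_cg_h|^2+\frac14\int_{\{g_h>0\}}\theta_{i+1}\le C\delta+\int_{\{g_h>0\}}\alpha^h\beta+\alpha\beta^h.
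\end{equation}
The last integral equals $-\frac{d}{dh}\int\big(g_h+g_h(\cdot-ha)\big)\beta$. Since $g_0=0$ and $0\le g_r\lesssim r$, its integral over $h\in(0,r)$ is at most $Cr\delta$. It remains to integrate \eqref{eq:gh} over $(0,r)$.
\end{proof}

\begin{proposition}\label{prop:A}
Let $t_0>0$. Then \eqref{eq:H} is impossible for $\sigma=s_{\ell-1}$. In the Dirichlet case it is also impossible for $\sigma=s_\ell$, unless $d=\ell$, $f\equiv1$ and $t_1,\dots,t_\ell>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Iteration.} Put $r_i=\eta^{i-N}\delta^{(\sigma-s_{i-1})/2}$. Then $r_1P\to0$ and $r_{i+1}=\eta\delta^{-f(i)/2}r_i$. We claim that for each $i\le\ell$ there are $w_i\colon\T\to[0,1]$ with
\begin{equation}\label{eq:claim}
\liminf\int w_i>0,\qquad\sup_{h\in V_i,\ |h|\le2r_i}\int w_i\,\theta_i(\cdot+h)\to0.
\end{equation}
For $i=1$ take the indicator of $\{\chi=A_0\}$. Its integral tends to $2^{1-\ell}t_0|\Omega|$, and $\|D_h\theta_1\|_1\lesssim|h|P$.

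Assume \eqref{eq:claim} for some $i<\ell$. If $f(i)=2$ or $f(i+1)=2$, let $w_{i+1}=(\Av_i^{r_i})^*w_i$. By \eqref{eq:wells}, \eqref{eq:cross} and Lemma \ref{lem:lin},
\[
\int w_{i+1}\theta_{i+1}(\cdot+h)\le2\int w_i\,(\Av_i^{r_i}\theta_i)(\cdot+h)=2\int w_i\,\Av_i^{r_i}\theta_i+O(\eta^{1/2})\to0
\]
uniformly for $h\in V_{i+1}$, $|h|\le2r_{i+1}$.

If $f(i)=f(i+1)=1$, take $h\in[r_i/2,r_i]$ from Lemma \ref{lem:nonlin}, and let $w_{i+1}$ be the indicator of $\{g_h\ge h/8\}$. Since $g_h=h\big(\frac14-\Av_i^h(\theta_i+\Res_{aa})\big)_+$, the hypothesis gives $\int w_{i+1}\ge\int w_i-o(1)$. For $|t|\le2r_{i+1}$,
\[
\int w_{i+1}\theta_{i+1}(\cdot+tc)\le\int_{\{g_h>0\}}\theta_{i+1}+|\{|D_{tc}g_h|\ge h/8\}|\lesssim\delta+\frac{\delta t^2}{h^2}\lesssim\delta+\eta^2.
\]
This proves \eqref{eq:claim}.

\emph{Step 2: Conclusion.} If $\sigma=s_{\ell-1}$, then $r_\ell\to\infty$. The average of $\theta_\ell$ over a full period in a coordinate direction of $V_\ell$ is $\approx F_\ell>0$. This contradicts \eqref{eq:claim}.

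Consider the Dirichlet case with $\sigma=s_\ell$. Then $\delta^{f(\ell)/2}\ll r_\ell\ll1$, and it suffices to show $\Av_\ell^{r_\ell}\theta_\ell\approx F_\ell$. If $f(\ell)=2$, then $\|\partial_nv^0_n\|_1\le\delta$ for $n\in\{a_\ell,b_\ell\}$. The boundary condition gives $\|v^0_n\|_1\lesssim\delta$, and therefore $\|\Av_\ell^{r_\ell}\theta_\ell-F_\ell\|_1\lesssim\delta/r_\ell$.

Let $f(\ell)=1$. Outside of the excluded case, \eqref{eq:cross} provides $c\in\mathcal B\setminus V_\ell$ with $\|\partial_cv_{a_\ell}\|_2^2\lesssim\delta$. The function $\Av_\ell^{r_\ell}\theta_\ell-F_\ell$ and its translate by $c/3$ have disjoint supports. By Lemma \ref{lem:lin} it tends to zero in $L^1$.
\end{proof}

\subsection{Propagation of the rotations}
In this subsection $q>0$ and $i=\iota$, so that $F_i>\frac12$. All indices lie in $\{i,\dots,\ell\}$ and hence belong to degenerate steps. We write $v_j,\partial_j$ for $v_{a_j},\partial_{a_j}$, and put $\omega_j=\frac12(\partial_jv_i-\partial_iv_j)$ for $j>i$.

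Let $g^r$ be the convolution of $g$ with the Gaussian of width $r$. We call a sequence of scales $r$ \emph{regular} if
\[
r^{-2}\|v-v^r\|_2^2+r^2\|\nabla^2v^r\|_2^2\to0,
\]
and, in the Dirichlet case, $r\to0$. By Plancherel's formula, the integral of this expression against $dr/r$ is $\lesssim\|\nabla v\|_2^2\lesssim1$. So it tends to zero along suitable $r\in[\eta\bar r,\bar r]$, for every sequence $\bar r$.

A sequence $w$ is \emph{$r$-slow} if $\sup_{|h|\le r}\|D_hw\|_1\to0$. In this case $w^{r'}\approx w$ for $r'\le r$. If $r$ is regular, then $1_\Omega$, the $\theta_j^r$ and all quadratic polynomials in $\nabla v^r$ are $r$-slow. Moreover $r^{-1}D_{ra_j}v_j\approx\partial_jv_j^r$, which implies
\begin{equation}\label{eq:line}
\Av_j^r\theta_j^{r'}\approx\theta_j^r\qquad(r'\le r).
\end{equation}
The quantity which we propagate is
\[
Q_j(r)=1_\Omega\,(\theta_i^r-\tfrac12)_+\theta_j^r.
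\]

\begin{lemma}[Variance of the rotation]\label{lem:var}
If $r$ is regular, then $Q_j(r)\approx(\omega_j^2)^r-(\omega_j^r)^2$. If in addition $Q_j(r)\approx0$, then $\|\omega_j-\omega_j^r\|_2\to0$, and
\begin{equation}\label{eq:rot}
\sup_{|t|\le R}\|D_{tc}\omega_j\|_2\to0\qquad\text{for all }c\in\mathcal B\setminus\{a_i,a_j\}\text{ and }R\ll r/\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=v_i+(F_i-\frac12)x\cdot a_i$ and $V=v_j+F_jx\cdot a_j$, and let $[U,V]=\partial_iU\partial_jV-\partial_jU\partial_iV$. Then
\[
[U,V]\approx(\theta_i-\tfrac12)\theta_j+\omega_j^2,\qquad[U^r,V^r]\approx(\theta_i^r-\tfrac12)\theta_j^r+(\omega_j^r)^2.
\]
The difference $[U-U^r,V]+[U^r,V-V^r]$ of the two Jacobians is the divergence of a field with $L^1$ norm $o(r)$. Hence $[U,V]^r\approx[U^r,V^r]^r\approx[U^r,V^r]$. Using \eqref{eq:wells} in $\Omega$, and the fact that $\chi$ is constant outside, we get
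\[
0\le(\omega_j^2)^r-(\omega_j^r)^2\approx1_\Omega(\theta_i^r-\tfrac12)\theta_j^r.
\]
This gives the first claim. The second follows from $\|\omega_j-\omega_j^r\|_2^2\le\|\omega_j\|_2^2-\|\omega_j^r\|_2^2$. Finally, $\partial_c\omega_j=\partial_j\Res_{a_ic}-\partial_i\Res_{a_jc}$, so $\|\partial_c\omega_j^r\|_1\lesssim\delta/r$. Since $\omega_j$ is bounded in $L^4$, \eqref{eq:rot} follows.
\end{proof}

\begin{lemma}[Half a step]\label{lem:half}
Let $i<j<\ell$ and $k=j+1$. Let $r\le R$ be regular with $R\ll r\delta^{-1/2}$, and let $0\le w\le1$ be $R$-slow. If $wQ_j(r)\approx0$, then $wQ_k(R)\approx0$.
\end{lemma}

\begin{proof}
We may assume that $w=0$ outside of $\Omega$. Put $g=(\theta_i^r-\frac12)_+$ and $G=(\theta_i^R-\frac12)_+$. The identity $\partial_i\partial_ke_{jj}=\partial_j(\partial_i\Res_{jk}+\partial_k\Res_{ij}-\partial_j\Res_{ik})$ gives
\[
\|D_{ha_i}D_{ta_k}\theta_j^r\|_1\lesssim\delta R^2/r^2\to0\qquad(h,t\in[0,R]).
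\]
Let $x'=x+ha_i+ta_k$. By \eqref{eq:wells}, up to an error which tends to zero in $L^1$ uniformly in $h,t$,
\[
\theta_k^r(x+ta_k)\le2\theta_j^r(x+ta_k)\le2\theta_j^r(x)+2\theta_j^r(x').
\]
Multiply by $w(x)g(x)g(x')$. Since $wg\theta_j^r\approx0$ and $w$ is $R$-slow, we find, uniformly in $h,t$,
\[
\int w(x)g(x)g(x')\theta_k^r(x+ta_k)\,dx\to0.
\]
Now average in $h$. By \eqref{eq:line} we have $\Av_i^Rg\ge(\Av_i^R\theta_i^r-\frac12)_+\approx G$, and $G$ is $R$-slow. Averaging also in $t$ and using \eqref{eq:line} again, we obtain $\int wgG\theta_k^R\to0$. As $wG\theta_k^R$ is $R$-slow, we may replace $g$ by $\Av_i^Rg$. Thus $\int wG^2\theta_k^R\to0$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}[A full step]\label{lem:full}
Let $i<j<\ell$ and $k=j+1$. Let $r\le r'\le R$ be regular with $r'\ll r\delta^{-1/2}$ and $R\ll r'\delta^{-1/2}$. If $Q_j(r)\approx0$, then $Q_k(R)\approx0$.
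\end{lemma}

\begin{proof}
Lemma \ref{lem:half} with $w=1$ gives $Q_j(r')\theta_k^{r'}\le Q_k(r')\approx0$. By Lemma \ref{lem:var}, applied at both scales $r$ and $r'$, we have $\sup_{|t|\le R}\|D_{ta_k}Q_j(r')\|_1\to0$. Hence $Q_j(r')\Av_k^R\theta_k^{r'}\approx0$, and so $\theta_k^RQ_j(r')\approx0$ by \eqref{eq:line}. Lemma \ref{lem:half} with $w=\theta_k^R$ now yields $Q_k(R)^2\le\theta_k^RQ_k(R)\approx0$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $q>0$. Then \eqref{eq:H} is impossible in each of the following cases:
\begin{itemize}
\item[(i)] periodic data and $\sigma=q-2$;
\item[(ii)] Dirichlet data and $\sigma=q$, provided that $d\ge3$ or $t_0=0$;
\item[(iii)] periodic data and $\sigma=q-1$, provided that $t_0=0$ and $\ell-\iota$ is odd.
\end{itemize}
\end{proposition}

\begin{proof}
For $n=0,\dots,q-2$ put $\bar r_n=\eta^{2n+1-N}\delta^{(\sigma-n)/2}$, and choose regular scales $r_n\in[\eta\bar r_n,\bar r_n]$. Then $r_n\le r_{n+1}\le\eta\delta^{-1/2}r_n$ and $r_0P\to0$. So $\chi^{r_0}\approx\chi$, and $Q_{i+1}(r_0)\approx0$ by \eqref{eq:wells}. After $\ell-i-1$ applications of Lemma \ref{lem:full} we arrive at
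\[
Q_\ell(R)\approx0,\qquad R:=r_{q-2}\gg\delta^{(\sigma-q+2)/2}.
\]
Let $\omega=\omega_\ell$. By Lemma \ref{lem:var} and \eqref{eq:cross},
\begin{equation}\label{eq:omega}
\|\omega-\omega^R\|_2\to0,\qquad\|\omega\|_2^2\to|\Omega|(F_i-\tfrac12)F_\ell>0.
\end{equation}

(i) Here $R\to\infty$. As $\omega$ has mean zero, $\omega^R\to0$ in $L^2$, contradicting \eqref{eq:omega}.

(ii) Here $R\gg\delta$. If $d\ge3$, then \eqref{eq:rot} gives $\|D_{c/3}\omega\|_2\to0$ for some $c\in\mathcal B$. Since $\omega\to0$ in $L^2(\T\setminus\Omega)$ by Lemma \ref{lem:trunc}, this contradicts \eqref{eq:omega}.

If $d=2$ and $t_0=0$, then $F\in(A_1,A_2)$ and the phase $A_0$ has volume $O(\delta)$. The vectors $n=(\sqrt2,\pm1)$ satisfy $n\cdot(A_2-A_1)n=0$. Hence $\|\partial_nv^0_n\|_1\lesssim\delta$ for both, and $\|v^0\|_1\lesssim\delta$. It follows that $\|\chi^R-F\|_1\lesssim\delta/R\to0$, which contradicts $Q_\ell(R)\approx0$.

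(iii) Here $R\gg\delta^{1/2}$. By \eqref{eq:rot}, $\omega$ is asymptotically equal in $L^2$ to its average $\bar\omega$ over the variables orthogonal to $a_i,a_\ell$. Put $k=2^{\ell-i}$. On the phases $A_i,\dots,A_\ell$ we have $\sum_{j=i}^\ell2^{\ell-j}\theta_j=k$, and the other phases have volume $O(\delta)$. Hence $\|\sum_{j=i}^\ell2^{\ell-j}e_{jj}\|_1\lesssim\delta$. For integer frequencies $\xi=\xi_ia_i+\xi_\ell a_\ell\ne0$ this and $\|e_{i\ell}\|_1\lesssim\delta$ give
\[
|k\xi_i\hat v_i(\xi)+\xi_\ell\hat v_\ell(\xi)|+|\xi_\ell\hat v_i(\xi)+\xi_i\hat v_\ell(\xi)|\lesssim\delta.
\]
Therefore
\[
|\hat\omega(\xi)|\lesssim\frac{\delta|\xi|^2}{|k\xi_i^2-\xi_\ell^2|}\lesssim\sum_\pm\frac{\delta|\xi|}{|\sqrt k\xi_i\pm\xi_\ell|}.
\]
Since $k$ is not a square, $|k\xi_i^2-\xi_\ell^2|\ge1$. For each sign, the numbers $\sqrt k\xi_i\pm\xi_\ell$ with $|\xi|\le L$, including $\xi=0$, are thus $c/L$-separated. It follows that $\sum_{|\xi|\le L}|\hat\omega(\xi)|^2\lesssim\delta^2L^4$. Dyadic summation gives $\|\bar\omega^R\|_2^2\lesssim\delta^2R^{-4}\to0$, contradicting \eqref{eq:omega}.
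\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:dir} and \ref{thm:per}]
Combine Propositions \ref{prop:A} and \ref{prop:B}. In the case excluded in Proposition \ref{prop:A} we have $q=2(\ell-1)\ge\ell=s_\ell$, so Proposition \ref{prop:B}(ii) suffices if $d\ge3$. If $d=2$, this is the exceptional case of Theorem \ref{thm:dir}, and Proposition \ref{prop:A} applies with $\sigma=s_1=1$.
\end{proof}

\section{Upper bounds}\label{sec:up}

\subsection{Auxiliary constructions}
For a bounded open set $\omega$ and a bounded field $G$ of symmetric matrices, let
\[
\En(G,\omega)=\inf\Big\{\int_\omega|G+e(w)-\chi|^p+\epsilon|D\chi|(\R^d)\Big\}.
\]
The infimum is taken over $w\in W_0^{1,p}(\omega;\R^d)$ and $\chi\in BV(\R^d;K)$ with $\chi=0$ outside of $\omega$. Clearly $\En(G,\omega)\lesssim|\omega|$, and $\En$ is subadditive over countable disjoint families of open sets which fill $\omega$ up to a null set. Moreover,
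\begin{equation}\label{eq:replace}
\En(G,\omega)\lesssim\En(G',\omega)+\|G+e(w)-G'\|^p_{L^p(\omega)}\qquad\text{for all }w\in W_0^{1,p}(\omega;\R^d).
\end{equation}
We write $\dd_\omega=\dist(\cdot,\partial\omega)$ and $\Cx_\gamma(\omega)=\int_\omega\dd_\omega^{-\gamma}$ for $\gamma\in(0,1)$. If $\Pi$ is convex, then $\Cx_\gamma(\Pi)\lesssim|\Pi|^{1-\gamma}\operatorname{Per}(\Pi)^\gamma$.

\begin{definition}
A matrix $G$ has \emph{cost} $s\ge0$ if $\En(G,\omega)\lesssim|\omega|^{1-\gamma_s}(\epsilon N)^{\gamma_s}$ whenever
\begin{equation}\label{eq:mink}
|\{x\in\omega:\dd_\omega(x)<t\}|\le Nt\qquad\text{for all }t\ge\epsilon.
\end{equation}
\end{definition}

Cost $s$ implies every larger cost. It also implies $E_\epsilon^{\rm dir}(G)\lesssim\epsilon^{\gamma_s}$ on Lipschitz domains.

\begin{lemma}[Whitney decomposition]\label{lem:whit}
The wells have cost $0$. For $s>0$ the following holds.
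\begin{itemize}
\item[(i)] If $\En(G,Q)\lesssim\epsilon^{\gamma_s}$ for all small $\epsilon$ on a unit cube $Q$ of some orientation, then $G$ has cost $s$.
\item[(ii)] If $G$ is bounded and locally constant on $\omega$, and its values have cost $s$ with a uniform constant, then $\En(G,\omega)\lesssim\epsilon^{\gamma_s}\Cx_{\gamma_s}(\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $G\in K$, take $w=0$ and $\chi=G$ on those cubes of an $\epsilon$-grid which lie in $\omega$. By \eqref{eq:mink}, their union has perimeter $\lesssim N$ and misses a volume $\lesssim\epsilon N$.

In (i) and (ii), a Whitney cube of side $\lambda$ and suitable orientation contributes $\lesssim\lambda^d\min\{1,\epsilon/\lambda\}^{\gamma_s}$ by scaling. Hence $\En(G,\omega)\lesssim\int_\omega\min\{1,\epsilon/\dd_\omega\}^{\gamma_s}$, which gives (ii). Under \eqref{eq:mink}, and since $\gamma_s<1$, this integral is at most
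\[
\epsilon^{\gamma_s}\int_\epsilon^\infty t^{-1-\gamma_s}\min\{|\omega|,Nt\}\,dt\lesssim|\omega|^{1-\gamma_s}(\epsilon N)^{\gamma_s}.\qedhere
\]
\end{proof}

All our branching constructions use one profile. Fix $\nu\in(0,1)$ and a smooth function $\varphi\colon[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Put $g=\frac{1-\nu}4\varphi$. For $y,\tau\in[0,1]$ define $\Psi(y,\tau)$ by
\begin{equation}\label{eq:Psi}
\Psi_{yy}=1_{\{g(\tau)<|y-1/2|<g(\tau)+\nu/2\}}-\nu,\qquad\Psi(0,\tau)=\Psi_y(0,\tau)=0.
\end{equation}
By symmetry, $\Psi$ and $\Psi_y$ also vanish at $y=1$, and we extend $\Psi$ periodically in $y$. The relation $\Psi(y,\tau+1)=\frac14\Psi(2y,\tau)$ holds at $\tau=0$ and defines $\Psi$ for all $\tau\ge0$. Then $\Psi\in C^{1,1}$, and $|\partial_y^j\partial_\tau^k\Psi|\lesssim2^{(j-2)\tau}$ for $j+k\le2$, uniformly in $\nu$. From now on $\beta=1-\frac1{4p}$.

\begin{lemma}[Lamination]\label{lem:lam}
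Let $G_0,G_1\in\conv K$ have cost $s$, and let $G_1-G_0=a\odot n$ with $|n|=1$. Then $G=(1-\nu)G_0+\nu G_1$ has cost $s+2$. If $a\parallel n$, it has cost $s+1$. The constants depend on $G_0,G_1,\nu$ only through the constants in the costs of $G_0$ and $G_1$.
\end{lemma}

\begin{proof}
Let $Q$ be a unit cube with coordinates $(x',y)$, where $y=x\cdot n$. For $1/r\in\N$ put
\[
D(x')=\Big(\sum_{k=1}^{d-1}\frac1{x'_k(1-x'_k)}\Big)^{-1},\qquad\tau=\beta\log_2\frac1D,\qquad\phi=r^2\Psi\Big(\frac yr,\tau(x')\Big).
\]
The function $D$ is comparable to the distance to the lateral boundary, and $|\nabla^k\tau|\lesssim D^{-k}$ for $k=1,2$. Thus $|\nabla'\phi_y|\lesssim rD^{\beta-1}$ and $|\nabla'^2\phi|\lesssim r^2D^{2\beta-2}$. Both powers of $D$ lie in $L^p$, and $\nabla\phi\in W_0^{1,p}(Q)$.

In general take $w=a\phi_y$ and $j=2$. If $a=\alpha n$, take $w=\alpha(n\phi_y-\nabla'\phi)$ and $j=1$; then $e(w)=\alpha(\phi_{yy}\,n\otimes n-\nabla'^2\phi)$. In both cases
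\[
\|e(w)-\phi_{yy}(G_1-G_0)\|_p\lesssim r^{2/j}.
\]
The field $G+\phi_{yy}(G_1-G_0)$ equals $G_0$ and $G_1$ on two open sets $\omega_0$ and $\omega_1$. Above a point $x'$, these are separated by $O(D^{-\beta}/r)$ graphs of slope $O(rD^{\beta-1})$. For $t\le\frac12$ and $i=0,1$ it follows that
\begin{equation}\label{eq:tube}
|\{x\in\omega_i:\dd_{\omega_i}<t\}|\lesssim t+t\int_{\{D>Ct\}}\frac{1+rD^{\beta-1}}{rD^\beta}\,dx'\lesssim t\Big(\frac1r+|\log t|\Big).
\end{equation}
Write $\epsilon=\delta^{p+(s+j)/2}$ and choose $r\sim\delta^{j/2}$. By \eqref{eq:replace},
\[
\En(G,Q)\lesssim r^{2p/j}+(\epsilon/r)^{\gamma_s}\sim\delta^p=\epsilon^{\gamma_{s+j}}.
\]
Lemma \ref{lem:whit}(i) concludes the proof.
\end{proof}

Since $J_\ell$ is the midpoint of $[J_{\ell-1},A_\ell]$, this already gives the upper bound in Theorem \ref{thm:stair} by induction on $\ell$.

\subsection{Exact planar constructions}
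Let $F\in\Delta_\ell$ with $t_0,t_\iota,t_\ell>0$ and $\iota<\ell$. Put $\bar t=t_0+t_\iota+t_\ell$. For a point $(\alpha,\rho)$ of the triangle $\mathcal T=\{0\le\alpha\le\rho\le1\}$, let $G(\alpha,\rho)$ be obtained from $F$ by replacing $(t_0,t_\iota,t_\ell)$ with $\bar t(\rho-\alpha,\alpha,1-\rho)$. Then
\[
G(\alpha,\rho)=G(0,0)+\bar t\,(2^{\iota-\ell}\alpha M_\iota-\rho M_\ell),
\]
and $F$ corresponds to an interior point of $\mathcal T$.

Let $y$ be the coordinate along $a_\ell$, and let $x$ now denote $2^{(\iota-\ell)/2}$ times the coordinate along $a_\iota$. A \emph{planar gradient} is a field $W=(W_1,W_2)$ of $(x,y)$, and possibly of a parameter $\tau$, with $\partial_yW_1=\partial_xW_2$. Its \emph{state} relative to $S\in\mathcal T$ is $S+(\partial_xW_1,\partial_yW_2)$. For fixed $\tau$, the displacement
\begin{equation}\label{eq:disp}
w=\bar t\,\big(2^{(\iota-\ell)/2}W_1a_\iota-W_2a_\ell\big)
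\end{equation}
satisfies $G(S)+e(w)=G\big(S+(\partial_xW_1,\partial_yW_2)\big)$.

\begin{lemma}[Needles]\label{lem:needle}
Let $\gamma\in(0,1)$ and $\eta\in(0,\frac12)$. Let $S=(\alpha_0,\rho_0)$ satisfy $0<\rho_0<1$ and $\eta\le\alpha_0/\rho_0\le1-\eta$. Let $\omega$ be a bounded open set in the variables $(x,y)$ or $(x,y,\tau)$, with $\dd_\omega\le1$ in $\omega$ and $\Cx_\gamma(\omega)<\infty$. Then there are a planar gradient $W\in W_0^{1,p}(\omega)$ and an open set $U\subset\omega$ of full measure on which the state relative to $S$ is locally constant, with values in
\[
\{(0,0)\}\cup\big([\tfrac\eta2,1-\tfrac\eta2]\times\{1\}\big).
\]
Moreover $|W|+|\partial_\tau W|\le C$ and $\Cx_\gamma(U)\le C\Cx_\gamma(\omega)$, where $C=C(\gamma,\eta)$.
\end{lemma}

\begin{proof}
\emph{Step 1: One cell.} Let $\sigma=\sqrt{\alpha_0/\rho_0}$, $L\ge1$, $1/(2h)\in\N$ and $Lh\le\frac1{10}$. Consider the sheared cube $(x,y-\sigma x,\tau)\in(0,1)^3$, and put
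\[
z=\frac{y-\sigma x}h,\quad\lambda_1=1-\frac x{Lh},\quad\lambda_2=1-\frac{\min\{\tau,1-\tau\}}{Lh},\quad\lambda_3=1-\frac{1-x}{Lh}.
\]
If there is no parameter, $\lambda_2$ is omitted. In the variables $(x,z,\tau)$ with $0\le z\le1$, define
\[
Y=\min\Big\{\rho_0z,\ \max\Big\{0,\ z-1+\rho_0,\ \max_{j=1,2,3}\rho_0\Big(\frac{jz}4+\lambda_j\Big)\Big\}\Big\},\qquad\Phi=\int_0^zY\,dz'.
\]
We have $Y=\rho_0z$ for $z\in\{0,1\}$, and also if $x$ or $\tau$ is close to $0$ or $1$. Reflect $\phi=h^2(\Phi-\frac12\rho_0z^2)$ evenly at $z=1$, extend it $2$-periodically in $z$, and let $W=\nabla_{x,y}\phi$.

For $j\in\{1,3\}$, the set where $Y=\rho_0(jz/4+\lambda_j)$ is an interval $I_j(x,\tau)$, and
\[
\Phi_x=\frac{\rho_0}{Lh}\big(|I_3\cap[0,z]|-|I_1\cap[0,z]|\big).
\]
The slopes $\rho_0/4$ and $3\rho_0/4$ differ by at least $\rho_0/4$ from all other slopes in the definition of $Y$. So the inequalities defining $I_j$ bound $z$ by piecewise affine functions with Lipschitz constant $O(1/(Lh))$. Consequently $\Phi_x$ is continuous and piecewise affine, and
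\[
|Y_x|+|Y_\tau|\lesssim\frac{\rho_0}{Lh},\qquad|\Phi_{xx}|+|\Phi_{x\tau}|\lesssim\frac{\rho_0}{(Lh)^2}.
\]
Thus $W$ is continuous and vanishes on the boundary of the cell. Each of the $1/h$ strips splits into a bounded number of convex polyhedra on which $W$ is affine. Moreover $|W|\lesssim h$, $|\nabla W|\lesssim1$ and $|\partial_\tau W|\lesssim1/L$. The state is
\[
\rho=Y_z\in\{0,\tfrac14\rho_0,\tfrac12\rho_0,\tfrac34\rho_0,\rho_0,1\},\qquad\alpha=\sigma^2\rho\mp2\sigma hY_x+h^2\Phi_{xx}.
\]
On a piece with $\rho=0$ we have $Y=0$. Since $Y$ is nondecreasing in $z$, also $\Phi=0$ there, and the state is $(0,0)$. On all other pieces $|\alpha/\rho-\sigma^2|\le C/L$. All constants are independent of $S$.

Call a piece \emph{finished} if $\rho\in\{0,1\}$. Where all $\lambda_j\le-1$, we have $Y=(z-1+\rho_0)_+$. After a further subdivision, each unfinished piece therefore lies within $2Lh$ of one of the faces $x\in\{0,1\}$, $\tau\in\{0,1\}$. It has volume $\lesssim Lh^2$ and perimeter $\lesssim Lh$. Hence the sum of $\Cx_\gamma$ is at most $Ch^{-\gamma}$ over the finished pieces, and at most $CLh^{1-\gamma}$ over the unfinished ones.

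\emph{Step 2: Iteration.} Put $\omega_0=\omega$. In step $k\ge0$, take a Whitney decomposition of each component of $\omega_k$ into sheared cubes adapted to its state. Insert rescaled copies of Step 1 with parameters $L_k=2^kL_0$ and $h_k$, and let $\omega_{k+1}$ be the union of the open unfinished pieces. For large $L_0=L_0(\eta)$, all ratios $\alpha/\rho$ stay in $[\frac\eta2,1-\frac\eta2]$. With $h_k\sim c\,4^{-k/(1-\gamma)}$ and $c=c(\gamma,\eta)$ small, we obtain
\[
|\omega_{k+1}|\le\Cx_\gamma(\omega_{k+1})\le CL_kh_k^{1-\gamma}\Cx_\gamma(\omega_k)\le2^{-k}\Cx_\gamma(\omega_k).
\]
This decay is faster than exponential. So the sum of the increments converges in $W_0^{1,p}$, and the union $U$ of all finished pieces satisfies $\Cx_\gamma(U)\lesssim\sum_kh_k^{-\gamma}\Cx_\gamma(\omega_k)\lesssim\Cx_\gamma(\omega)$. The pointwise bounds follow from $\sum_k(h_k+1/L_k)\lesssim1$.
\end{proof}

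To apply this to non-constant states we need the following approximation.

\begin{lemma}[Piecewise quadratic replacement]\label{lem:flat}
Let $\gamma\in(0,1)$, let $Q\subset\R^n$ be an open cube, and let $\psi\in C^2(\R^n)$ satisfy $|\nabla^2\psi|\le M$ in the operator norm. There is $\tilde\psi\in C^{1,1}(\R^n)$ with $\tilde\psi=\psi$ outside of $Q$ and $|\nabla^2\tilde\psi|\le2M$, which is quadratic on each of countably many disjoint open convex polyhedra $\Pi_k$. These fill $Q$ up to a null set, and $\sum_k\Cx_\gamma(\Pi_k)\le C(n,\gamma)\Cx_\gamma(Q)$.
\end{lemma}

Next we construct a laminate of the vertices $(0,0)$ and $(1,1)$ which is interrupted by thin horizontal layers, together with a deformation which halves its period.

\begin{lemma}[An interrupted laminate]\label{lem:path}
Let $\alpha_0,\gamma\in(0,1)$, and let $\Psi$ be the profile \eqref{eq:Psi} with $\nu=\alpha_0$. Let $\delta$ be small and let $\Lambda\ge|\log\delta|^2$ be an integer. There are $\mu\sim1/\Lambda$ and a planar gradient $W\in W^{1,p}_{\rm loc}(\R^2\times[0,1])$, with periods $1$ in $x$ and $\Lambda$ in $y$, such that the following holds. States are taken relative to $(\alpha_0,\alpha_0+\mu)$.
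\begin{itemize}
\item[(i)] $|W|+|\partial_\tau W|\lesssim1$, $W=0$ for $y\in\Lambda\Z$, and $W(x,y,1)=\frac12W(2x,2y,0)$.
\item[(ii)] Outside of the layers $Z=\{\dist(y,\frac\Lambda2\Z)<C|\log\delta|\}$ the state is $(X,X)+O(\delta)$, where $X=\alpha_0+\Psi_{yy}(y-x,\tau)\in\{0,1\}$.
\item[(iii)] There is an open set $U$ of full measure in $Z\cap\big((0,1)\times(0,\Lambda)\times(0,1)\big)$ with $\Cx_\gamma(U)\lesssim|\log\delta|$, on which the state is locally constant with values in $\{(0,0)\}\cup([0,1]\times\{1\})$.
\end{itemize}
The constants are locally uniform in $\alpha_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Exponential modulation.} Let $\kappa_1=\frac12(1-\alpha_0)$, and let $\kappa_0>0$ be a small constant depending on $\alpha_0$. Put
\[
\zeta_0(y)=1\Big/\cosh\Big(\frac{\kappa_0\Lambda}\pi\sin\frac{\pi y}\Lambda\Big),\qquad\zeta(y,\tau)=(1-\tau)\zeta_0(y)+\tau\zeta_0(2y).
\]
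Then $0<\zeta\le1$, $|\partial_y^k\zeta|\lesssim\kappa_0\zeta$ for $k=1,2,3$, and $\zeta\le\delta$ outside of $Z$. Let $\mu$ be the mean of $\kappa_1\zeta_0$, so that $\mu\sim1/\Lambda$. Define $\Xi(y,\tau)$ by $\Xi_{yy}=\kappa_1\zeta-\mu$ and $\Xi=\Xi_y=0$ at $y=0$. The field
\[
W=\nabla_{x,y}\big[(1-\zeta)\Psi(y-x,\tau)+\Xi\big]
\]
is periodic and satisfies (i). Its state is
\[
\alpha=(1-\zeta)X+\zeta\alpha_0,\qquad\rho=\alpha+\kappa_1\zeta-2\zeta_y\Psi_y-\zeta_{yy}\Psi.
\]
It therefore has the form
\begin{equation}\label{eq:cone}
(1-\zeta)(X,X)+\zeta S,\qquad|S-S_*|\lesssim\kappa_0,
\end{equation}
where $S_*=(\alpha_0,\frac{1+\alpha_0}2)$ is an interior point of $\mathcal T$. This gives (ii). We now modify $W$ inside of $Z$, in one period.

\emph{Step 2: Piecewise constant states.} Remove the interfaces of $\Psi(y-x,\tau)$ from the part of $Z$ in the open period cell. The resulting open set $\omega$ satisfies $\Cx_\gamma(\omega)\lesssim|\log\delta|$. Decompose it into Whitney cubes $Q$ of side $\sim\kappa_0\dd_\omega$. Let $y_Q,\zeta_Q$ be the values of $y,\zeta$ at the centre of $Q$. On $2Q$ the function $X$ is constant, and the state equals $(X,X)+(\psi_{xx},\psi_{yy})$, where
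\[
\psi=-\zeta\,\Psi(y-x,\tau)+\kappa_1\int_{y_Q}^y(y-y')\zeta(y',\tau)\,dy'.
\]
We have $\zeta_{\tau\tau}=0$ and $|\partial_y^k\zeta_\tau|\lesssim\zeta/\min\{\tau,1-\tau\}$ for $k\le2$. Hence $\zeta\sim\zeta_Q$ and $|\nabla^3\psi|\lesssim\zeta_Q/\dd_\omega$ on $2Q$.

Subtract from $\psi$ its quadratic Taylor polynomial at the centre, and cut off between $Q$ and $2Q$. The result $\psi_1$ satisfies $|\nabla^2\psi_1|\lesssim\kappa_0\zeta_Q$. Add $\nabla_{x,y}(\tilde\psi_1-\psi_1)$ to $W$, with $\tilde\psi_1$ from Lemma \ref{lem:flat}. On each polyhedron the state is now constant, and it is still of the form \eqref{eq:cone}, with $\zeta=\zeta_Q$.

\emph{Step 3: Needles.} If $X=0$, the state is $\zeta_QS$. For small $\kappa_0$, Lemma \ref{lem:needle} applies with an $\eta$ which does not depend on $\zeta_Q$.

If $X=1$, we use the symmetry $W(x,y)\mapsto-(W_2,W_1)(y,x)$, which acts on states by $(\alpha,\rho)\mapsto(1-\rho,1-\alpha)$. The reflected state is $\zeta_Q(1-S_2,1-S_1)$. Its ratio is close to $\frac12$, and its second entry is less than $\rho_1=1-\alpha_0/2$. Apply Lemma \ref{lem:needle} to this state divided by $\rho_1$, multiply the resulting field by $\rho_1$, and reflect back. The new states are $(1,1)$ and $(1-\rho_1,1-\rho_1\alpha)$ with $\alpha\in[\frac\eta2,1-\frac\eta2]$. The latter form a compact subset of the interior of $\mathcal T$, and we apply Lemma \ref{lem:needle} to them once more.

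These modifications preserve (i) and (ii), and they increase $\Cx_\gamma$ by a bounded factor.
\end{proof}

\subsection{The critical case $q=s_\ell$}

\begin{proposition}\label{prop:crit}
Let $s\ge2$. Assume that $G(0,0)$ and $G(1,1)$ have cost $s-2$, and that $G(\alpha,1)$ has cost $s-1$ uniformly in $\alpha\in[0,1]$. Then $G(\alpha_0,\rho_0)$ has cost $s$, locally uniformly for $(\alpha_0,\rho_0)$ in the interior of $\mathcal T$.
\end{proposition}

\begin{proof}
Write $\epsilon=\delta^{p+s/2}$ with $\delta$ small. By Lemma \ref{lem:whit}(i) we have to reach the energy $C\delta^p$ on the unit cube. Put
\[
\gamma=\gamma_{s-1},\qquad\kappa=\tfrac14(1-\gamma),\qquad\Lambda=\lceil\delta^{\kappa-1/2}\rceil.
\]
Take $\mu$ and $W$ from Lemma \ref{lem:path}, and let $G_\mu=G(\alpha_0,\alpha_0+\mu)$.

\emph{Step 1: The outer laminate.} The datum lies between $G_\mu$ and $G(\alpha_0,1)$, and these differ by a multiple of $M_\ell=a_\ell\otimes a_\ell$. We use the degenerate construction of Lemma \ref{lem:lam} with $r\sim\delta^{1/2}$. Its elastic error and the phase $G(\alpha_0,1)$ contribute $\lesssim r^{2p}+(\epsilon/r)^\gamma\sim\delta^p$.

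Stretch one period by $1/r$ in the $y$-direction. The phase $G_\mu$ becomes a set which satisfies \eqref{eq:tube} with $r=1$, so its $\Cx_\vartheta$ is bounded for every $\vartheta<1$. Its Whitney cubes correspond to boxes $B$ with side $\lambda r$ in $y$ and side $\lambda\le1$ in the other variables $x'$. It therefore suffices to find $\vartheta<1$ with
\begin{equation}\label{eq:box}
\En(G_\mu,B)\lesssim\delta^p\lambda^{-\vartheta}|B|.
\end{equation}
We take $\vartheta=\max\{\beta,\gamma_s,1-\kappa/(p+s/2)\}$. If $\lambda<\epsilon$, then \eqref{eq:box} follows from $\En\lesssim|B|$. So let $\lambda\ge\epsilon$ and $B=(0,\lambda)^{d-1}\times(0,\lambda r)$.

\emph{Step 2: The construction in a box.} Choose
\[
h\sim\min\{\delta\lambda^\beta,\lambda r/\Lambda\}\qquad\text{with}\qquad\lambda r/(h\Lambda)\in\N.
\]
Extend $W$ to all $\tau\ge0$ by $W(x,y,\tau+1)=\frac12W(2x,2y,\tau)$. Let $D(x')=\dist(x'/\lambda,\partial(0,1)^{d-1})$ and $\tau(x')=\beta\log_2(1/D)$. For a shift $x_0\in(0,1)$, we insert the field
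\[
hW\Big(\frac xh+x_0,\frac yh,\tau(x')\Big)
\]
into \eqref{eq:disp}. For $A\subset[k,k+1]$, the set $\{\tau(x')\in A\}$ occupies a fraction $\lesssim2^{-k/\beta}|A|$ of $B$. After averaging in $x_0$ and $y$, integrals over $B_k=B\cap\{k<\tau<k+1\}$ are thus bounded by $C2^{-k/\beta}|B|$ times means over the period cell. By mollification of $W$ and Fubini's theorem, for almost every $x_0$ the field lies in $W^{1,p}(B)$ and the chain rule holds. By Lemma \ref{lem:path}(i) it vanishes on $\partial B$.

The derivative of $\tau(x')$ causes a strain error $\lesssim h2^{-\tau}|\nabla\tau|\lesssim(h/\lambda)D^{\beta-1}$. Together with the error in Lemma \ref{lem:path}(ii), it contributes $\lesssim((h/\lambda)^p+\delta^p)|B|$ in \eqref{eq:replace}.

Outside of the layers we are left with the matrices $G(0,0)$ and $G(1,1)$. In $B_k$, their regions are bounded by $\partial B_k$ and by $O(2^k/h)$ graphs per unit height, of slope $\lesssim1+(h/\lambda)D^{\beta-1}$. As in \eqref{eq:tube}, they satisfy \eqref{eq:mink} with $N\lesssim(1/h+|\log\epsilon|/\lambda)|B|\lesssim|B|/h$. They contribute $\lesssim(\epsilon/h)^{\gamma_{s-2}}|B|$.

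In the layers all matrices have cost $s-1$. On $B_k$, the map $\big(2^k(x/h+x_0),2^ky/h,\tau-k\big)$ has gradient $\lesssim L_k:=2^k/h+2^{k/\beta}/\lambda$. Let $U_k$ be the preimage of the periodic extension of $U$. Then $\dd_{U_k}\gtrsim\dd_U/L_k$ at corresponding points. So we can choose $x_0$ such that the $U_k$ fill the layers up to a null set and
\[
\sum_k\Cx_\gamma(U_k)\lesssim|B|\frac{|\log\delta|}\Lambda\sum_k2^{-k/\beta}L_k^\gamma\lesssim|B|\frac{|\log\delta|}\Lambda h^{-\gamma}.
\]
With Lemma \ref{lem:whit}(ii) we arrive at
\begin{equation}\label{eq:total}
\frac{\En(G_\mu,B)}{|B|}\lesssim\delta^p+\Big(\frac h\lambda\Big)^p+\Big(\frac\epsilon h\Big)^{\gamma_{s-2}}+\frac{|\log\delta|}\Lambda\Big(\frac\epsilon h\Big)^\gamma.
\end{equation}

\emph{Step 3: Conclusion.} We have $(h/\lambda)^p\lesssim\delta^p\lambda^{-1/4}$ and $(\epsilon/\delta)^{\gamma_{s-2}}=\delta^p$. Furthermore,
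\[
\frac{|\log\delta|}\Lambda\Big(\frac\epsilon\delta\Big)^\gamma\le|\log\delta|\,\delta^{1/2-\kappa}\delta^{p-\gamma/2}=|\log\delta|\,\delta^{p+\kappa}\lesssim\delta^p.
\]
Since $h\lesssim\delta$, the last two terms of \eqref{eq:total} are $\lesssim\delta^p\cdot\delta/h$. Finally, $\lambda\ge\epsilon$ implies $\delta^\kappa\le\lambda^{1-\vartheta}$, so $\delta/h\lesssim\lambda^{-\beta}+\delta^\kappa/\lambda\lesssim\lambda^{-\vartheta}$. This proves \eqref{eq:box}.
\end{proof}

\subsection{Dirichlet boundary conditions}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:dir}]
We show that $F\in\Hull\setminus\{A_0\}$ has cost $q$ if $t_0=0$, and cost $\max\{s_\ell,q\}$ if $t_0>0$. We use induction on $\ell$ and, for fixed $\ell$, on the number of positive coordinates. The constants will be uniform in $F$ in Cases 1 and 2. In Cases 3 and 4 they will be locally uniform on each relatively open face. Note that for $\iota<\ell$ and $k>0$,
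\begin{equation}\label{eq:compat}
kM_\iota-M_\ell=(\sqrt k\,a_\iota+a_\ell)\odot(\sqrt k\,a_\iota-a_\ell).
\end{equation}

\emph{Case 1: $t_0=0$.} If $q=0$, then $F=A_\ell$. Otherwise vary $t_\iota$ and $t_\ell$, keeping their sum fixed. This direction is compatible by \eqref{eq:compat}. The endpoint with $t_\iota=0$ has a larger $\iota$. The endpoint with $t_\ell=0$ lies in $\Delta_{\ell-1}$ by \eqref{eq:down}. Both belong to Case 1 and have cost $q-2$, and Lemma \ref{lem:lam} applies.

\emph{Case 2: $t_0>0$ and $q<s_\ell$.} Vary $t_0$ and $t_\ell$ with fixed sum, that is, move in the direction $M_\ell$. The endpoint with $t_0=0$ has cost $q$. Here $q\le s_{\ell-1}$, because $q=0$ if $f(\ell)=2$. The endpoint with $t_\ell=0$ is $A_0$ or belongs to Case 2 for $\ell-1$, so it has cost $s_{\ell-1}$. By Lemma \ref{lem:lam}, $F$ has cost $s_{\ell-1}+f(\ell)=s_\ell$.

In the remaining cases $\iota<\ell$, $s_{\ell-1}=s_\ell-1$ and $F=G(\alpha_0,\rho_0)$. By Case 1, $G(0,0)$ and $G(1,1)$ have cost $q-2$.

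\emph{Case 3: $t_0>0$ and $q>s_\ell$.} The datum lies between $G(0,0)$ and $G(\alpha_0/\rho_0,1)$, which are compatible by \eqref{eq:compat}. The second matrix has cost $\max\{s_\ell-1,q-2\}=q-2$. Lemma \ref{lem:lam} gives cost $q$.

\emph{Case 4: $t_0>0$ and $q=s_\ell$.} The matrices $G(\alpha,1)$, $\alpha\in[0,1]$, belong to Cases 1 and 2 for $\ell-1$. They have cost $s_\ell-1$ uniformly, and Proposition \ref{prop:crit} applies.

It remains to improve the bound in the exceptional case $d=2$. Apply Lemma \ref{lem:needle} without parameter on the unit square, with $\gamma=\gamma_1$. The resulting strains are $A_2$ and points of $[A_0,A_1]$, and these have cost $1$ uniformly. By \eqref{eq:replace} and Lemma \ref{lem:whit}, $F$ has cost $1$.
\end{proof}

The splittings of Cases 1 and 2 show that $\Hull$ is contained in the symmetrized lamination convex hull of $K$. The two sets are equal by Lemma \ref{lem:lam} and Proposition \ref{prop:hull}.

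\subsection{Periodic boundary conditions}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:per}]
In each case we give a periodic displacement, and fill its phases in $(0,1)^d$ using the costs just obtained.

If $t_0>0$ and $q=0$, take a simple laminate of $J_{\ell-1}$ and $A_\ell$ with the rational normal direction $a_\ell$. Both matrices have cost $s_{\ell-1}$.

If $t_0>0$ and $q>0$, put $s=\max\{s_{\ell-1},q-2\}\ge1$. Apply Lemma \ref{lem:needle} without parameter, with $\gamma=\gamma_s$, on the unit square spanned by $a_\iota,a_\ell$. Extend the result constantly in the other variables. The matrices $G(0,0)$ and $G(\alpha,1)$, $\alpha\in[\frac\eta2,1-\frac\eta2]$, have cost $s$ uniformly. Lemma \ref{lem:whit}(ii) gives the claim.

If $t_0=0$, write $F=(1-\nu)G_0+\nu G_1$ as in Case 1. Then $G_0,G_1$ have cost $q-2$, and $G_1-G_0$ is a multiple of \eqref{eq:compat} with $k=2^{\iota-\ell}$. For even $\ell-\iota$ the normals are rational, and a simple laminate gives $s=q-2$.

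For odd $\ell-\iota$, write $\epsilon=\delta^{p+(q-1)/2}$. The quadratic irrational $\sqrt k$ has bounded partial quotients. So there is an integer vector $\xi=\xi_\iota a_\iota+\xi_\ell a_\ell$ with $|\xi|\sim\delta^{-1/2}$ and $|\xi_\iota/\xi_\ell-\sqrt k|\lesssim\delta$. Hence $G_1-G_0=a\odot\xi+O(\delta)$ for some vector $a$. The periodic laminate $Fx+a\Psi_y(\xi\cdot x,0)$, $x\in\R^d$, has phases with $N\lesssim|\xi|$. The total energy is $\lesssim\delta^p+(\epsilon|\xi|)^{\gamma_{q-2}}\sim\epsilon^{\gamma_{q-1}}$.
\end{proof}

\appendix
\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:trunc}}
Let $O$ be the open set where the maximal function of $|e(v^0)|$ exceeds $\|\chi-F\|_\infty+1$. The weak type estimate gives $|O|\lesssim\delta$, and hence $\int_O|e(v^0)|\lesssim\delta$. Take a Whitney cover of $O$ by cubes $Q_k$ of side $\lambda_k$, with a subordinate partition of unity $\varphi_k$. We choose it so that the cubes $2Q_k\subset O$ have bounded overlap. A fixed multiple of $Q_k$ meets the complement of $O$. By the Korn--Poincar\'e inequality in $L^1$ \cite{T}, there are infinitesimal rigid motions $R_k$ with
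\[
\|v^0-R_k\|_{L^1(2Q_k)}\lesssim\lambda_k\|e(v^0)\|_{L^1(2Q_k)}\lesssim\lambda_k^{d+1}.
\]
Put $v=v^0-\sum_k\varphi_k(v^0-R_k)$. The series and its symmetrized gradient converge absolutely in $L^1$. So $v=v^0$ and $e(v)=e(v^0)$ almost everywhere outside of $O$. On $Q_j$ we have $e(v)=\sum_k(R_k-R_j)\odot\nabla\varphi_k$. This is bounded, because the affine maps $R_k-R_j$ are $O(\lambda_j)$ on $Q_j$ whenever $Q_k$ meets $Q_j$. The bounds on $\Res$ follow, and Korn's inequality in $L^4(\T)$ gives the bound on $\nabla v$.\qed

\subsection{Proof of Lemma \ref{lem:flat}}
After multiplying by a constant and adding $\frac14|x|^2$, we may assume $\frac14\le\nabla^2\psi\le\frac34$. We then have to achieve $0\le\nabla^2\tilde\psi\le1$. Let $g=(\psi^*-\frac12|\cdot|^2)^*$, where $*$ is the Legendre transform. Then $\frac13\le\nabla^2g\le3$ and
\[
\psi(x)=\min_y\big\{g(y)+\tfrac12|x-y|^2\big\}.
\]
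The minimizer $Y(x)=x-\nabla\psi(x)$ is a bi-Lipschitz function of $x$.

Decompose $Q$ into Whitney cubes of side $\sim\kappa\dd_Q$, with $\kappa=\kappa(n)$ small. Let $Z$ consist of their centres and of $\R^n\setminus Q$. Let $\tilde g$ be the supremum of the tangent planes of $g$ at the points $Y(z)$, $z\in Z$, and put
\[
\tilde\psi(x)=\min_y\big\{\tilde g(y)+\tfrac12|x-y|^2\big\}.
\]
Since $\tilde g$ is convex, $0\le\nabla^2\tilde\psi\le1$, and the minimizer $\tilde Y(x)$ is $1$-Lipschitz. For $z\in Z$ we have $\tilde Y(z)=Y(z)$ and $\tilde\psi(z)=\psi(z)$.

Consider a Whitney cube with centre $z$ and side $\lambda$. On it, $|\tilde Y-Y(z)|\lesssim\lambda$. The gap between $g$ and its tangent plane at $Y(z')$ is comparable to $|\cdot-Y(z')|^2$. So only points $z'\in Z$ with $|z'-z|\lesssim\lambda$ contribute to $\tilde g$ near these minimizers. For small $\kappa$ their number is bounded. On this cube we may therefore replace $\tilde g$ by the maximum of boundedly many affine functions $l_k$.

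For an index set $A$, let $P_A$ be the polyhedron on which all $l_k$, $k\in A$, attain this maximum. The convex polyhedra $P_A+\conv\{\nabla l_k:k\in A\}$ cover $\R^n$. On each of them the minimizer is affine, being the orthogonal projection of $x-\nabla l_k$, $k\in A$, onto the affine span of $P_A$. Thus the cube splits into boundedly many convex polyhedra on which $\tilde\psi$ is quadratic. Each has $\Cx_\gamma\lesssim\lambda^{n-\gamma}$, and summation over the cubes completes the proof.\qed

\end{document}
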